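\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Arg}{Arg}

\title[Slow decay and infinite multiplicity]{Slow decay and infinite multiplicity for a fractional equation with mixed Sobolev growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider positive solutions of $(-\Delta)^su=u^p+u^q$ in $\R^N$, with $0<s<1$, $N\ge2$ and $\frac N{N-2s}<p<p^*=\frac{N+2s}{N-2s}<q$. For every $p$ outside a discrete set, we find exponents $q_k\downarrow p^*$ for which there is a bounded solution with the slow decay $|x|^{-2s/(p-1)}$. For every $p$ above an explicit threshold, we find exponents $q_k\downarrow p^*$ for each of which there are infinitely many positive solutions of finite energy. For all admissible exponents, we show that a bounded radial ground state is determined by its maximum, and we give criteria for infinite multiplicity. The proofs replace the missing phase portrait by a plane curve whose chords measure Morse indices.
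\end{abstract}

\maketitle

\section{Introduction}

The Lane--Emden equation has bounded positive entire solutions exactly when its exponent is at least the Sobolev exponent. The picture is much richer when a subcritical and a supercritical power act together. For the Laplacian, the radial ODE reveals two remarkable phenomena: solutions with slow decay, and infinitely many finite-energy solutions of one equation. We ask whether they occur for the fractional Laplacian, where there is no radial ODE, and for which exponents.

The problem is
\begin{equation}\label{eq:main}
(-\Delta)^su=u^p+u^q,\quad u>0\quad\text{in }\R^N,\qquad u(x)\to0\quad\text{as }|x|\to\infty,
\end{equation}
in the range
\begin{equation}\label{eq:range}
0<s<1,\qquad N\ge2,\qquad p_*\coloneqq\frac N{N-2s}<p<p^*\coloneqq\frac{N+2s}{N-2s}<q.
\end{equation}
Let $I=(-\Delta)^{-s}$ be the Riesz potential, $f(u)=u_+^p+u_+^q$ and $r=|x|$. A \emph{ground state} is a positive, radial, nonincreasing function $u\in C(\R^N\setminus\{0\})$ with $u=If(u)$. It is \emph{regular} if it is bounded, and \emph{singular} otherwise. Regular ground states are smooth solutions of \eqref{eq:main}.

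\subsection*{Related results}
For $s=1$, the problem goes back to Lin and Ni \cite{LN}, who found an explicit slowly decaying solution when $q=2p-1$. Bam\'on, Flores and del Pino \cite{BFP} obtained many fast-decaying solutions when either exponent is nearly critical. For fixed $p$, they also found exponents $q_k\downarrow p^*$ with a slowly decaying solution, but their argument allows that solution to be singular. D\'avila and Guerra \cite{DG} constructed regular ones when $(p,q)$ is near $(p_*,p^*)$. Flores \cite{F} showed that, in a range of $p$, a slowly decaying solution forces infinitely many fast-decaying ones. Campos \cite{C} constructed bubble towers.

For $0<s<1$, Alarc\'on, Del Pezzo and Quaas \cite{ADQ} constructed towers of any prescribed height as $q\downarrow p^*$. They point out that this does not give infinitely many solutions for a fixed $q$, and they leave slowly decaying solutions open. These are the two questions answered here.

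Several of our tools have predecessors. Frank, Lenzmann and Silvestre \cite{FLS}, using the Hamiltonian of Cabr\'e and Sire \cite{CS}, proved that a nonzero decaying radial solution of a linear equation with monotone potential cannot vanish at the origin. This principle was applied to solutions with a nonzero limit at infinity in \cite{CGHMV}, and a nonlocal shooting method for the Gelfand equation on the line appears in \cite{LL}. Hamiltonians for an infinite system of modes are developed in \cite{Ao}. Two-dimensional linear theory for differences of solutions underlies the classification of Fowler solutions by Jin, Liao and Xiong \cite{JLX}. The use of winding numbers for the mixed equation comes from \cite{BFP}.

\subsection*{The decay rates}
Set
\[
a=\frac{N-2s}2,\qquad \alpha=\frac{2s}{p-1},\qquad \beta=\frac{2s}{q-1},\qquad b=p^*-p,\qquad\eps=q-p^*.
\]
Then \eqref{eq:range} gives $0<\beta<a<\alpha<2a$. For $0<\gamma<2a$,
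\[
(-\Delta)^sr^{-\gamma}=\ell(\gamma)r^{-\gamma-2s},\qquad
\ell(\gamma)=4^s\frac{\Gamma(\frac{\gamma+2s}2)\Gamma(\frac{N-\gamma}2)}{\Gamma(\frac\gamma2)\Gamma(\frac{N-2s-\gamma}2)}.
\]
The two pure powers have the solutions $L_pr^{-\alpha}$ and $L_qr^{-\beta}$, where $L_p^{p-1}=\ell(\alpha)$ and $L_q^{q-1}=\ell(\beta)$. A ground state is \emph{slow} if $r^\alpha u\to L_p$ at infinity, and \emph{fast} if $r^{2a}u$ has a finite positive limit there. Fast regular ground states have finite energy.

The function $\ell$ decreases to zero on $[a,2a)$, by \eqref{eq:g} below. Hence there is exactly one $p_\circ\in(p_*,p^*)$ such that
\[
p\,\ell(\alpha)>\ell(a)\iff p>p_\circ.
\]
For example, if $N=3$ and $s=\frac12$, then $(p_*,p^*)=(\frac32,2)$ and $p_\circ<\frac53$.

\subsection*{The main results}

\begin{theorem}\label{thm:main}
Let $0<s<1$ and $N\ge2$.
\begin{enumerate}
\item There is a set $\mathcal T\subset(p_*,p^*)$, whose only possible accumulation point is $p^*$, with the following property. For every $p\in(p_*,p^*)\setminus\mathcal T$ there is a sequence $q_k\downarrow p^*$ such that \eqref{eq:main} with $q=q_k$ has a bounded radial solution satisfying $|x|^{2s/(p-1)}u(x)\to L_p$ as $|x|\to\infty$.
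\item For every $p\in(p_\circ,p^*)$ there is a sequence $q_k\downarrow p^*$ such that \eqref{eq:main} with $q=q_k$ has infinitely many fast regular ground states.
\end{enumerate}
\end{theorem}

The second theorem has no smallness assumption.

\begin{theorem}\label{thm:structure}
Assume \eqref{eq:range}.
\begin{enumerate}
\item Every ground state is fast or slow. A regular ground state is determined by $u(0)$. There is at most one singular ground state, and it satisfies $r^\beta u\to L_q$ at the origin.
\item If $p>p_\circ$ and there is a slow ground state, regular or singular, then there are infinitely many fast regular ground states.
\item If $q\,\ell(\beta)>\ell(a)$ and there is a singular ground state, then there are infinitely many regular ground states.
\end{enumerate}
\end{theorem}

\begin{remark}
The argument also applies to $s=1$, $N\ge3$. Only the term $j=0$ remains in \eqref{eq:G}, Lemma~\ref{lem:FLS} follows from $\E(F)=(N-1)\int (w')^2\,dr/r$, and the towers are those of \cite{C}. To our knowledge, Theorem~\ref{thm:main}(i) is new in that case too, away from $p_*$.
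\end{remark}

\begin{remark}
The set $\mathcal T$ is defined in Section~\ref{sec:singular}; we do not know whether it is empty. We do not treat the regime $p\uparrow p^*$, the exact region of existence in the $(p,q)$-plane, or nonradial solutions.
\end{remark}

\subsection*{Main difficulties and outline of the proof}
The solutions we seek are not obtained by perturbing an explicit profile, and the exponents $q_k$ are among the unknowns. The proof rests on three points.
\begin{enumerate}
\item \emph{A phase curve.} We cut off the nonlinearity outside a large ball and allow an arbitrary limit $\kappa$ at infinity. Each central value then gives one solution. Its limit $\kappa$ and its mass $M$ trace a simple plane curve, and the argument of a chord is, within $\pi/2$, equal to $\pi$ times a Morse index.
\item \emph{The end of the curve.} Large central values lead to a unique singular solution, which converges as $q\downarrow p^*$. Analyticity in $p$ shows that the limit is slow only for a discrete set of $p$.
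\item \emph{A winding number.} In the absence of slow solutions, the winding of the curve around a distant point of the axis $\kappa=0$ stays bounded as $q\downarrow p^*$. The Pohozaev identity and a lower bound for Morse indices show that it does not.
\end{enumerate}

Section~\ref{sec:EF} analyzes solutions at the origin and at infinity. Section~\ref{sec:linear} contains the linear theory, Section~\ref{sec:curve} constructs the phase curve, and Section~\ref{sec:singular} studies the singular solution. The theorems are proved in Section~\ref{sec:proofs}. Two convolution estimates are given in the appendix.

\section{Emden--Fowler formulation and the two ends}\label{sec:EF}

From now on we also allow $q=p^*$. Unless otherwise stated, constants are uniform for $(p,q)$ in a compact subset $\mathcal K$ of $\{p_*<p<p^*\le q\}$. We regard radial functions as functions of $r$ or of $t=\log r$, and $*$ denotes convolution in $t$.

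\subsection{The kernel}
For $|y|=\rho<r$, the spherical mean of $|x-y|^{-2a}$ equals $r^{-2a}\,{}_2F_1(a,1-s;\frac N2;\rho^2/r^2)$. Hence, for radial $F$,
\begin{equation}\label{eq:G}
r^\gamma IF=G_\gamma*(r^{\gamma+2s}F),\qquad G_\gamma(t)=e^{(\gamma-a)t}\sum_{j\ge0}c_je^{-\mu_j|t|},\qquad\mu_j=a+2j,
\end{equation}
where $c_j=c_0\frac{(a)_j(1-s)_j}{(N/2)_j\,j!}>0$ and $c_j=O(j^{-2s})$. The kernel is locally integrable. It is $O(e^{\gamma t})$ at $-\infty$ and $O(e^{-(2a-\gamma)t})$ at $+\infty$. Its Laplace transform is
\begin{equation}\label{eq:g}
\int_\R G_\gamma e^{-\lambda t}\,dt=g(\lambda+a-\gamma),\qquad g(\zeta)=\sum_{j\ge0}\frac{2c_j\mu_j}{\mu_j^2-\zeta^2}=\frac1{\ell(a-\zeta)}.
\end{equation}
The series shows that $g(\zeta)$ is real only when $\zeta^2$ is real.

Set $JF=IF-IF(0)$. For $0<\lambda\le2s$,
\begin{equation}\label{eq:J}
r^{-\lambda}JF=\widetilde G_\lambda*(r^{2s-\lambda}F),\qquad \widetilde G_\lambda=e^{-\lambda t}(G_0-c_0)\in L^1(\R).
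\end{equation}
In particular, $|JF|\le Cr^{2s}\|F\|_\infty$.

\subsection{Profiles}
Fix a smooth nonincreasing function $\chi$ that equals $1$ on $[0,1]$, is positive on $[0,2)$ and vanishes on $[2,\infty)$. Put $\chi_R=\chi(r/R)$ for $1\le R<\infty$, and $\chi_\infty=1$. An \emph{$R$-profile} is a radial nonincreasing $u\in C(\R^N\setminus\{0\})$ such that
\[
u=\kappa+IF,\qquad F=\chi_Rf(u),\qquad\kappa\in\R.
\]
Its \emph{mass} is $M=\int_{\R^N}F\in[0,\infty]$. If $R=\infty$, then $\kappa=u(\infty)\le0$, and $F$ has bounded support when $\kappa<0$. The ground states are the nonzero $\infty$-profiles with $\kappa=0$.

\begin{lemma}[Bounds and compactness]\label{lem:compact}
\leavevmode
\begin{enumerate}
\item Every $R$-profile satisfies $IF\le CMr^{-2a}$ and
\[
r^{2s}(u_+^{p-1}+u_+^{q-1})\le C(N,s)\qquad(r\le2R).
\]
In particular, $\kappa\le C$, and $r^{\gamma+2s}F+r^\gamma IF\le C$ for $\beta\le\gamma\le\alpha$.
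\item Let $u_k$ be $R_k$-profiles with convergent exponents, $R_k\to R$ and $\kappa_k$ bounded. A subsequence converges to an $R$-profile, locally uniformly for $r>0$. If $0\le u_k(0)\le C$, then $\kappa_k$ is automatically bounded and the convergence includes the origin.
\item In \textup{(ii)}, suppose that $R=\infty$, that $M_k$ is bounded, and that $\kappa_k\le0$ or $(\kappa_k)_+^pR_k^N\to0$. Then $M_k$ converges to the mass of the limit.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first bound follows by splitting the potential at $|x-y|=r/2$, since $F(r/2)\le CMr^{-N}$. Let $R_0\in(0,\infty]$ be the radius of the support of $F$, so that $u(R_0)\ge0$. The function $\Omega=I\one_{B_1}$ is continuous and strictly decreasing. Thus $\Omega(x)-\Omega(y)\ge c$ whenever $x\le1\le y$ and $y\ge2x$. For $r\le R_0/2$, the layer-cake formula gives
\[
u(r)\ge u(r)-u(R_0)\ge\int_r^{R_0}\rho^{2s}\bigl[\Omega(r/\rho)-\Omega(R_0/\rho)\bigr]\,|dF(\rho)|\ge cr^{2s}F(r).
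\]
Here $\chi_R(r)=1$. Monotonicity extends the resulting bound to $r\le R_0$, and $u\le0$ for $R_0<r\le2R$.

(ii) Use (i), \eqref{eq:G}, the Arzel\`a--Ascoli theorem and dominated convergence. At the origin, use \eqref{eq:J}.

(iii) We have $F_k\le Cr^{-\beta-2s}$ for $r\le1$, and $F_k\le C((\kappa_k)_+^p+r^{-2ap})$ for $1\le r\le2R_k$. Since $2ap>N$, no mass is lost.
\end{proof}

\subsection{The Hamiltonian}
Fix $\gamma\in[\beta,\alpha]$ and write $v=r^\gamma u$ and $h=r^{\gamma+2s}F$. With $A_j=2a-\gamma+2j$ and $B_j=\gamma+2j$, set
\[
x_j(t)=\int_0^\infty e^{-A_j\sigma}h(t-\sigma)\,d\sigma,\qquad
y_j(t)=\int_0^\infty e^{-B_j\sigma}h(t+\sigma)\,d\sigma,
\]
and $v_j=x_j+y_j$. Then $v=\kappa e^{\gamma t}+\sum c_jv_j$, $v_j'=B_jy_j-A_jx_j$, and
\begin{equation}\label{eq:modes}
-v_j''+2(\gamma-a)v_j'+A_jB_jv_j=2\mu_jh.
\end{equation}
Define
\begin{gather*}
K=\sum_j\frac{c_j}{4\mu_j}\bigl((v_j')^2-A_jB_jv_j^2\bigr),\qquad D=\sum_j\frac{c_j}{\mu_j}(v_j')^2,\\
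\Phi(t,v)=\sum_{m\in\{p,q\}}e^{(2s-\gamma(m-1))t}\frac{v_+^{m+1}}{m+1},\qquad H=K+\Phi(t,v).
\end{gather*}
The series converge uniformly, because $A_jx_j,B_jy_j\le\|h\|_\infty$. Multiply \eqref{eq:modes} by $c_jv_j'/(2\mu_j)$, integrate and sum. The summation is justified by an integration by parts, since $h$ is continuous and locally of bounded variation. On the set where $\chi_R=1$, the function $H$ is bounded and
\begin{equation}\label{eq:H}
H'=(\gamma-a)D+\partial_t\Phi+\kappa\gamma e^{\gamma t}h.
\end{equation}
For a ground state with $q>p^*$, take $\gamma=a$. Then $h$ and $H$ vanish at both ends, and \eqref{eq:H} gives the Pohozaev identity
\begin{equation}\label{eq:Poh}
\frac b{p+1}\int_{\R^N}u^{p+1}=\frac\eps{q+1}\int_{\R^N}u^{q+1}.
\end{equation}

We treat the two ends together.
\begin{itemize}
\item At the \emph{origin}, $u$ is any profile, $t\le0$, and $(\gamma,m,L)=(\beta,q,L_q)$.
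\item At \emph{infinity}, $u$ is a ground state, $t\ge0$, and $(\gamma,m,L)=(\alpha,p,L_p)$.
\end{itemize}
``Beyond $T$'' means between $T$ and the end in question. For $T'$ beyond $T$, \eqref{eq:H} yields
\begin{equation}\label{eq:monotone}
H(T')\ge H(T)+|\gamma-a|\Bigl|\int_T^{T'}D\Bigr|-Ce^{-c|T|}.
\end{equation}

\begin{lemma}\label{lem:H}
The following hold at either end.
\begin{enumerate}
\item $H(t)\ge-o(1)$ as $v_+(t)\to0$, uniformly in $u$ and $t$.
\item If $v_+\to0$ at the end, then $H\to0$. If $v\to L$, then $H\to H_L\coloneqq-(\frac12-\frac1{m+1})L^{m+1}<0$.
\item If $|t|$ is large and the integral of $D$ over the unit interval beyond $t$ is small, then $v_+(t)$ is close to $\{0,L\}$, uniformly in $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) At infinity, $A_jB_jv_j\le2\mu_j\|h\|_\infty$ gives $K\ge-Cv$. At the origin, $A_j\ge B_j$, so
\[
(v_j')^2-A_jB_jv_j^2\ge-A_jB_j(y_j+4x_j)y_j\ge-C\mu_jy_j.
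\]
Thus $K(t)\ge-C\int_0^\infty G_\beta(-\sigma)h(t+\sigma)\,d\sigma$. The monotonicity of $F$ gives $h(t+\sigma)\le\min\{C,e^{(\beta+2s)\sigma}h(t)\}$, and the claim follows.

(ii) This follows by dominated convergence, using $\int G_\gamma=1/\ell(\gamma)$.

(iii) Consider a sequence of counterexamples at points $t_k$. Then $v_k(t_k)\ge c$, so $\kappa_ke^{\gamma t_k}$ is bounded. The translates converge to a solution of $v=\bar\kappa e^{\gamma t}+G_\gamma*v_+^m$ with $v(0)>0$ and $D=0$ on an interval ending at $0$. On that interval all $v_j$ are constant. By \eqref{eq:modes}, $h$ is constant there and $G_\gamma*h=h/\ell(\gamma)$. Hence $v$ is constant there, $\bar\kappa=0$ and $v(0)=L$, a contradiction.
\end{proof}

\begin{proposition}[Behavior at the ends]\label{prop:ends}
There are $\delta,r_0,r_1,C>0$ with the following properties.
\begin{enumerate}
\item A ground state is fast if $M<\infty$ and slow if $M=\infty$. If $\rho^\alpha u(\rho)\le\delta$ for some $\rho\ge r_1$, then $M\le C\rho^{2a-\alpha}$. Consequently, any limit of ground states whose masses tend to $\infty$ in $(0,\infty]$ is a slow ground state.
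\item Suppose that $q>p^*$ on $\mathcal K$. Every unbounded profile satisfies $r^\beta u\to L_q$ at the origin. If $\rho^\beta u(\rho)\le\delta$ for some $\rho\le r_0$, then $\sup u\le C\rho^{-\beta}$.
\item If $r^\beta u\to L_q$ at the origin, then $r^\beta u\ge\delta$ for $r\le r_0$. Here $\delta$ and $r_0$ remain uniform as $q\downarrow p^*$ and as $p\downarrow p_*$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $v\to L$, then $H(T)\le H_L+Ce^{-c|T|}$ by \eqref{eq:monotone}. Lemma~\ref{lem:H}(i) then gives $v(T)\ge2\delta$ for large $|T|$. At the origin, the constants involve only $\|h\|_\infty$, $G_\beta$ and $\beta(q-p)$. This proves (iii).

Now let $\gamma\ne a$. By \eqref{eq:monotone}, $D$ is integrable near the end. Lemma~\ref{lem:H}(iii) shows that $v_+$ tends to $0$ or to $L$. Suppose that $v(T)\le\delta$, with $|T|$ large and $\delta$ small. The limit is then $0$, and \eqref{eq:monotone} shows that the integral of $D$ beyond $T$ is small. By Lemma~\ref{lem:H}(iii) and continuity, $v_+$ is small everywhere beyond $T$. There $h\le2v_+^p\le\eta v_+$, with $\eta$ as small as we wish.

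Put $(y,\nu)=(t-T,2a-\alpha)$ at infinity and $(y,\nu)=(T-t,\beta)$ at the origin. Fix $\sigma\in(\nu/p,\nu)$. On the whole line,
\[
h\le\eta\,G_\gamma*h+Ce^{-\sigma y}.
\]
Lemma~\ref{lem:conv}(i) gives $h\le Ce^{-\sigma y}$. For $y\ge0$, it follows that $v_+\le Ce^{-\sigma y}$ and then that $h\le Ce^{-p\sigma y}$. Hence $\int_\R he^{\nu y}\,dy\le C$. The stated bounds follow, since $M=|\mathbb S^{N-1}|\int he^{\nu t}\,dt$ in the first case and $\sup u=\kappa+c_0\int he^{-\nu t}\,dt$ in the second. Finally, $M<\infty$ implies $F=O(r^{-2ap})$, so $r^{2a}u\to c_0M/|\mathbb S^{N-1}|$.
\end{proof}

\section{The linear problem}\label{sec:linear}

\subsection{Vanishing at the origin}
We need a quantitative form of the principle of \cite{FLS}.

\begin{lemma}\label{lem:FLS}
Let $F$ be radial. Suppose either that $F$ is the difference of two bounded, continuous, nonnegative, nonincreasing functions with finite potentials, or that $e^{st}F\in H^1(\R,dt)$. Put $w=JF$ and $\E(F)=-\int_0^\infty F\,dw$. Then, for radial $\varphi\in C_c^\infty(\R^N)$ and $\rho>0$,
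\begin{equation}\label{eq:FLS}
\Bigl|\int_{\R^N}F(x)\varphi(x/\rho)\,dx\Bigr|^2\le C_\varphi\,\rho^{2N-2s}\,\E(F).
\end{equation}
In particular, if $F=Vw$ with $V\ge0$ nonincreasing and $Vw^2\to0$ at the origin, then $w=0$.
\end{lemma}

\begin{proof}
In the first case, let $\psi_\mu=(\mu-\Delta)^{-1}F$, so that $IF=\frac{\sin\pi s}\pi\int_0^\infty\mu^{-s}\psi_\mu\,d\mu$. Multiplying the radial equation for $\psi_\mu$ by $\psi_\mu'$ gives
\[
\E(F)=\frac{\sin\pi s}\pi\int_0^\infty\mu^{-s}\Bigl[\frac\mu2\psi_\mu(0)^2+(N-1)\int_0^\infty(\psi_\mu')^2\frac{dr}r\Bigr]d\mu.
\]
Fubini's theorem applies because the resolvent preserves radial monotonicity. For some $\mu\in[\rho^{-2},2\rho^{-2}]$, the bracket is at most $C\rho^{2-2s}\E(F)$. By the Cauchy--Schwarz inequality, $|\psi_\mu|\le C\rho^{2-s}\E(F)^{1/2}$ on the support of $\varphi(\cdot/\rho)$. Integrating $\psi_\mu$ against $(\mu-\Delta)\varphi(\cdot/\rho)$ proves \eqref{eq:FLS}.

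The second case follows by density of compactly supported functions in $H^1$, using \eqref{eq:J} with $\lambda=s$. For the last assertion, an integration by parts gives $\E(F)=-\frac12\int V\,d(w^2)\le0$, so $F=0$.
\end{proof}

\subsection{The angle of a potential}
Let $V\ge0$ be radial, with $W=r^{2s}V$ bounded. On radial $L^2$ functions, $V^{1/2}IV^{1/2}$ is unitarily equivalent to
\[
\mathcal B_V\psi=W^{1/2}\,G_a*(W^{1/2}\psi)\qquad\text{on }L^2(\R,dt).
\]
Let $\ind V$ be the dimension of its spectral subspace for $(1,\infty)$. This is the radial Morse index of $(-\Delta)^s-V$. It is lower semicontinuous under bounded pointwise convergence of $W$. Applying this to translates of $W$, and using $\int G_a=1/\ell(a)$, we obtain
\begin{equation}\label{eq:infinite}
\ind V=\infty\quad\text{if $W$ has a limit larger than $\ell(a)$ at one of the ends.}
\end{equation}

Let $\mathcal V$ be the convex set of continuous, compactly supported, radial, nonincreasing functions on $\R^N$. Convergence in $\mathcal V$ means uniform convergence with supports in a common ball.

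\begin{proposition}\label{prop:angle}
For $V\in\mathcal V$ there are a unique continuous radial function $\phi$ and a unique number $\kappa_V$ such that
\[
\phi=\kappa_V+I(V\phi),\qquad\phi(0)=1.
\]
Put $M_V=\int V\phi$. The vector $(\kappa_V,M_V)$ is nonzero and continuous in $V$. Its continuous argument $\theta(V)$, normalized by $\theta(0)=0$, satisfies
\[
|\theta(V)-\pi\ind V|\le\pi/2.
\]
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $w=\kappa+I(Vw)$ be continuous and radial. We first show that $w$ has bounded variation in $r$. Truncating the Riesz kernel at a large height, write $I=I_1+I_2$, where $I_2$ has a Lipschitz kernel and $I_1$ has a nonincreasing kernel of small $L^1$ norm. Then $I_2(Vw)$ has bounded variation. The operator $I_1$ preserves radial monotonicity, so it has small norm on the algebra of continuous radial functions of bounded variation. The Neumann series for $w=(1-I_1V)^{-1}(\kappa+I_2(Vw))$ proves the claim.

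Lemma~\ref{lem:FLS} now shows that $w(0)=0$ implies $w=0$ and $\kappa=0$. Hence $1-JV$ is injective on continuous radial functions on a ball containing the support of $V$. By the Fredholm alternative it is invertible. This gives existence, uniqueness and continuity.

\emph{Step 2.} Suppose that $\kappa_V=M_V=0$. The kernel of $1-IV$ is spanned by $\phi$. Its range therefore has codimension one, and by symmetry it equals $\{\psi:\int V\phi\psi=0\}$. Thus $z=1+I(Vz)$ has a solution. The function $z-z(0)\phi$ vanishes at the origin and has $\kappa=1$, contrary to Step~1.

\emph{Step 3.} For the potentials $\lambda_1V$ and $\lambda_2V$, the symmetry of $I$ gives
\[
\kappa_1M_2-\kappa_2M_1=(\lambda_2-\lambda_1)\int V\phi_1\phi_2.
\]
Hence $\lambda\mapsto\theta(\lambda V)$ is strictly increasing if $V\ne0$. It belongs to $\frac\pi2+\pi\mathbb Z$ exactly when $1/\lambda$ is an eigenvalue of the compact operator $V^{1/2}IV^{1/2}$. The eigenfunctions are continuous by the usual bootstrap, so these eigenvalues are simple by Step~1. Counting the crossings for $0<\lambda<1$ finishes the proof.
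\end{proof}

\subsection{Singular potentials}
Put $\omega=q\,\ell(\beta)=qL_q^{q-1}$.

\begin{lemma}\label{lem:Y}
There is a kernel $Y$ such that $e^{-\lambda t}Y\in L^1(\R)$ for $0<\lambda\le\beta+2s$, and also for $\lambda=0$ if $q>p^*$, whose Laplace transform is $g/(1-\omega g)$ evaluated at $\zeta=\lambda+a-\beta$. For fixed $\lambda\in(0,\beta)$, the norm of $e^{-\lambda t}Y$ is locally bounded in $q\ge p^*$.
\end{lemma}

\begin{proof}
In the strip in question $\operatorname{Re}\zeta>0$, so any zero of $1-\omega g$ is real. On $[a-\beta,a)$ we have $\omega g\ge\omega g(a-\beta)=q>1$. On $(a,a+2s]$ we have $g\le0$, by the formula for $\ell$. Thus $g/(1-\omega g)$ is holomorphic in the strip, with the value $-1/\omega$ at $\zeta=a$, and it tends to zero at infinity.

Apply Wiener's lemma to $e^{-\lambda t}G_\beta$ if $\lambda<\beta$, and to $\widetilde G_{\lambda-\beta}$ if $\lambda>\beta$. Cauchy's theorem shows that the resulting kernels $Y$ coincide, and $\lambda=\beta$ follows by interpolation. The last assertion follows from continuity of inversion in a Banach algebra.
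\end{proof}

\begin{lemma}\label{lem:singularFLS}
Let $V\ge0$ be radial and nonincreasing, and let $w=\kappa+I(Vw)$ be radial. Suppose that $h=r^{\beta+2s}Vw$ is bounded and Lipschitz in $t$. Suppose also that, near $t=-\infty$, the function $W=r^{2s}V$ is Lipschitz and
\[
W=\omega+O(e^{\delta t}),\qquad z\coloneqq r^\beta w=O(e^{\delta t})
\]
for some $\delta>0$. Then $w=0$.
\end{lemma}

\begin{proof}
We may take $\delta<\beta$. Put $n=h-\omega z$. Both $h$ and $z-\kappa e^{\beta t}=G_\beta*h$ are $O(e^{\delta t})$ on $\R$. Therefore
\[
z-\kappa e^{\beta t}=Y*(n+\omega\kappa e^{\beta t}).
\]
Since $Y*e^{\beta t}=-e^{\beta t}/\omega$, this says that $z=Y*n$. Now $n=(W-\omega)z$, and $n=O(e^{\beta t})$ at $+\infty$. Hence a bound $z=O(e^{\lambda t})$ at $-\infty$ improves to the exponent $\min\{\lambda+\delta,\beta+2s\}$. After finitely many steps, $\tilde w=r^{-2s}w$ is bounded on $\R$.

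With $F=Vw=W\tilde w$, we have $\tilde w=(e^{-(\beta+2s)t}Y)*(F-\omega\tilde w)$. Lemma~\ref{lem:conv}(ii) applies, by the hypothesis on $W$ near $-\infty$ and the hypothesis on $h$ elsewhere. Thus $F$ is bounded and Lipschitz in $t$, and $e^{st}F\in H^1(\R)$. Moreover, $w=JF$ and $Vw^2=O(r^{2s})$. Lemma~\ref{lem:FLS} gives $w=0$.
\end{proof}

\section{The phase curve}\label{sec:curve}

For two $R$-profiles, set
\[
V[u,\tilde u]=\chi_R\int_0^1f'\bigl(\lambda u+(1-\lambda)\tilde u\bigr)\,d\lambda.
\]
This potential is nonincreasing because $f$ is convex. By Lemma~\ref{lem:compact}, $r^{2s}V[u,\tilde u]\le C$.

\begin{proposition}\label{prop:shoot}
For $\tau\ge0$ and $1\le R\le\infty$ there is exactly one $R$-profile $u_{\tau,R}$ with $u_{\tau,R}(0)=\tau$. The profile and its constant $\kappa$ depend continuously on $(\tau,R,p,q)$. The mass does so for $R<\infty$.
\end{proposition}

\begin{proof}
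Uniqueness follows from Lemma~\ref{lem:FLS} with $V=V[u,\tilde u]$. For $R<\infty$, the map $u\mapsto\tau+J(\chi_Rf(u))$ is compact on $C(\overline B_{2R})$. It preserves the convex set of radial nonincreasing functions with $\tau-CR^{2s}f(\tau)\le u\le\tau$, so Schauder's theorem applies. Lemma~\ref{lem:compact}(ii) gives existence for $R=\infty$ and, together with uniqueness, continuity.
\end{proof}

For $R<\infty$, the \emph{phase curve} is
\[
Z_R(\tau)=(\kappa,M)(u_{\tau,R})\in\R^2,\qquad Z_R(0)=0.
\]
Put $\theta(\tau,\tau')=\theta(V)$ with $V=V[u_{\tau,R},u_{\tau',R}]$. This function is symmetric and continuous, including on the diagonal. By Proposition~\ref{prop:angle},
\begin{equation}\label{eq:chord}
Z_R(\tau')-Z_R(\tau)=(\tau'-\tau)(\kappa_V,M_V).
\end{equation}
Thus the curve is simple, and $\theta(\tau,\tau')$ is an argument of its chord. Since $M>0$ for $\tau>0$, we have $0\le\theta(0,\tau)<\pi$. The definition of $\theta$ and \eqref{eq:chord} also apply for $R=\infty$ on intervals where $\kappa<0$, because the supports are then locally uniformly bounded.

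\begin{lemma}[Winding and index]\label{lem:winding}
Let $R<\infty$ and $P\notin Z_R([0,A])$. Let $\Delta$ be the increment of $\arg(Z_R-P)$ over $[0,A]$. Suppose that a path made of at most two segments starts at $P$ and first meets $Z_R([0,A])$ at $Z_R(\tau_*)$. Then
\[
\pi\ind V[u_{\tau_*,R},u_{A,R}]\le|\Delta|+8\pi.
\]
\end{lemma}

\begin{proof}
If a curve $Z$ avoids the segment $[P_1,P_2]$, then the complex number $(Z-P_1)/(Z-P_2)$ avoids $(-\infty,0]$. The increments of the argument about $P_1$ and $P_2$ then differ by at most $2\pi$. Apply this on $[0,A]$ to the segment that misses the curve, if there is one, and on each of $[0,\tau_*)$ and $(\tau_*,A]$ to the last segment. By \eqref{eq:chord}, the increments about $Z_R(\tau_*)$ on these two intervals add up to $\theta(\tau_*,A)-\theta(\tau_*,0)$. Hence $\theta(\tau_*,A)\le|\Delta|+7\pi$, and Proposition~\ref{prop:angle} applies.
\end{proof}

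\begin{lemma}[Fast ground states on the curve]\label{lem:tight}
Let $u$ be a fast regular ground state, with $u(0)=\tau$ and mass $M$. Write $Z_R(\tau)=(\kappa_R,M_R)$. As $R\to\infty$,
\[
(\kappa_R,M_R)\to(0,M),\qquad(\kappa_R)_+^pR^N\to0.
\]
\end{lemma}

\begin{proof}
Let $w=u_{\tau,R}-u$. Then $w=JF$ with $F=Vw-(1-\chi_R)f(u)$ for some $V\in\mathcal V$. Since $\int Vw\,dw\ge0$, Lemma~\ref{lem:compact}(i) gives
\[
\E(F)\le f(u(R))\int_R^\infty|dw|\le CR^{-2ap-2a}(M_R+M).
\]
Use \eqref{eq:FLS} with $\rho=R$ and $\varphi=1$ on $B_2$. We obtain
\[
\Bigl|M_R-\int f(u)\varphi(x/R)\,dx\Bigr|^2\le CR^{N-2ap}(M_R+M).
\]
As $2ap>N$, it follows that $M_R\to M$. By Proposition~\ref{prop:shoot}, $\kappa_R\to0$ and $u_{\tau,R}\to u$ locally uniformly. Hence the mass in $B_R\setminus B_{R/2}$ tends to zero, and this mass is at least $c(\kappa_R)_+^pR^N$.
\end{proof}

\section{The singular profile}\label{sec:singular}

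For an $\infty$-profile and $\beta\le\gamma\le\alpha$, the functions $h=r^{\gamma+2s}F$ and $G_\gamma*h$ are Lipschitz in $t$. This follows from Lemma~\ref{lem:conv}(ii), because $r^{2s}f'(u)\le C$. Thus Lemma~\ref{lem:singularFLS} applies to the difference of two $\infty$-profiles satisfying $r^\beta u=L_q+O(r^\delta)$ at the origin, and shows that they coincide. The same is true for the pure power $u^q$.

\begin{proposition}\label{prop:S}
For $q\ge p^*$ there is exactly one $\infty$-profile $S_{p,q}$ such that, for some $\delta,C>0$,
\begin{equation}\label{eq:rate}
|r^\beta S_{p,q}-L_q|\le Cr^\delta\qquad(r\le1).
\end{equation}
The constants can be chosen uniformly on $\mathcal K$, and $S_{p,q}$ and its constant $\kappa$ are continuous in $(p,q)$. If $q>p^*$, then $S_{p,q}$ is the only unbounded $\infty$-profile, and $u_{\tau,R}\to S_{p,q}$ as $\tau,R\to\infty$, locally uniformly in $r>0$ and in the exponents.
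\end{proposition}

\begin{proof}
Let $q>p^*$ and $\tau,R\to\infty$. By Proposition~\ref{prop:ends}(ii), for each $\rho\le r_0$ we eventually have $\rho^\beta u_{\tau,R}(\rho)\ge c$. Hence $\kappa\ge-IF(r_0)\ge-C$, and every subsequence has a further subsequence converging to an unbounded $\infty$-profile. It suffices to prove \eqref{eq:rate} for all unbounded $\infty$-profiles, uniformly as $q\downarrow p^*$. The remaining assertions then follow from compactness and the uniqueness noted above.

For such a profile, $|\kappa|\le C$ by Proposition~\ref{prop:ends}(iii). Take $\gamma=\beta$ and put
\[
z=G_\beta*h-L_q,\qquad n=h-L_q^q-\omega z.
\]
These functions are bounded, $z\to0$ at $-\infty$, and $z=Y*n$. For a fixed $\delta>0$ with $2\delta<\beta\min\{1,q-p\}$, we have $|n|\le C(z^2+e^{2\delta t})$. In particular, $|n|\le\eta|z|+C'e^{\delta t}$ for any $\eta>0$, where $C'$ depends on $\eta$ and on the profile. By Lemma~\ref{lem:conv}(i),
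\[
\mathfrak m\coloneqq\sup_\R e^{-\delta t}|z|<\infty.
\]
Lemma~\ref{lem:Y} then gives $|z|\le C(\mathfrak m^2+1)e^{2\delta t}$, with a uniform constant.

Suppose that $\mathfrak m_k\to\infty$ along a sequence. The translates $\bar z_k(t)=z_k(t-\delta^{-1}\log\mathfrak m_k)$ satisfy
\[
\sup_\R e^{-\delta t}|\bar z_k|=1,\qquad|\bar z_k|\le C\min\{1,e^{2\delta t}\}.
\]
The supremum is therefore attained in a fixed interval, and a subsequence converges to some $\bar z\ne0$. The function $r^{-\beta}(L_q+\bar z)$ is a nonincreasing solution of $u=Iu^q$. By uniqueness it equals $L_qr^{-\beta}$, a contradiction.
\end{proof}

We can now define the exceptional set:
\[
\mathcal T=\{p\in(p_*,p^*):S_{p,p^*}\text{ is a slow ground state}\}.
\]

\begin{proposition}\label{prop:T}
The set $\mathcal T$ has no accumulation point in $[p_*,p^*)$.
\end{proposition}

\begin{proof}
Write $S_p=S_{p,p^*}$. By Propositions~\ref{prop:S} and~\ref{prop:ends}(i), $\mathcal T$ is closed in $(p_*,p^*)$.

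\emph{Step 1.} Exponents near $p_*$. If $S_p$ is a ground state, Proposition~\ref{prop:ends}(iii) gives $S_p\ge cr^{-2a}$ for $r\ge1$. Hence, for $\rho>1$,
\[
C\rho^{-\alpha}\ge S_p(\rho)\ge c\rho^{-2a}\int_1^\rho r^{N-1-2ap}\,dr,
\]
with constants that are uniform as $p\downarrow p_*$. In the limit this would give $C\ge c\log\rho$ for all $\rho$. Thus $\mathcal T$ misses a neighborhood of $p_*$.

It remains to show that every accumulation point $p_0\in(p_*,p^*)$ is interior to $\mathcal T$. The accumulation points then form a proper open and closed subset of $(p_*,p^*)$, which must be empty.

\emph{Step 2.} An analytic equation. Let $S=S_{p_0}$, $\alpha_0=\alpha(p_0)$ and $\bar u_p=S\,(1+r)^{\alpha_0-\alpha(p)}$. Fix $0<\delta'<\min\{\delta,1,2a-\alpha_0\}$, with $\delta$ from \eqref{eq:rate}. Let $X$ be the space of continuous functions with finite norm $\sup(1+e^{-\delta't})|z|$, and define
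\[
\mathcal G(p,z)=1+z-\bar u_p^{-1}I\bigl[\bar u_p^{\,p}(1+z)^p+\bar u_p^{\,p^*}(1+z)^{p^*}\bigr].
\]
By \eqref{eq:G}, \eqref{eq:rate} and $(p-1)\alpha(p)=2s$, this map is bounded from a complex neighborhood of $(p_0,0)$ into $X$. It is holomorphic at each $t$, hence holomorphic.

Let $\mathcal L=D_z\mathcal G(p_0,0)$. Up to compact operators, $\mathcal L$ agrees near $-\infty$ with $1-p^*\ell(a)G_a*{}$, acting on functions that are $O(e^{\delta't})$. Near $+\infty$ it agrees with $1-p_0\ell(\alpha_0)G_{\alpha_0}*{}$, acting on bounded functions. The first operator is invertible by Lemma~\ref{lem:Y}. The symbol of the second is real only at frequency zero, where it equals $1-p_0$, so Wiener's lemma applies. An integrable convolution kernel commutes with a cutoff of a half-line up to a compact operator. Patching the two inverses therefore shows that $\mathcal L$ is Fredholm.

If $\mathcal Lz=0$, then $w=Sz$ solves $w=I(f'(S)w)$. Since $S$ is comparable to $\min\{r^{-a},r^{-\alpha_0}\}$, we have $|rS'|\le CS$. Thus $r^{2s}f'(S)$ is Lipschitz in $t$, and so is $r^aw$ by Lemma~\ref{lem:conv}(ii). Lemma~\ref{lem:singularFLS} gives $w=0$. Hence $\mathcal L$ has a bounded real left inverse $\mathcal L^-$. Near $(p_0,0)$, the solutions of $\mathcal L^-\mathcal G(p,z)=0$ form an analytic graph $z=z(p)$.

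\emph{Step 3.} The graph solves $\mathcal G=0$. Let $p_k\to p_0$ with $p_k\in\mathcal T\setminus\{p_0\}$, and write $S_{p_k}=\bar u_{p_k}(1+z_k)$. We claim that $z_k\to0$ in $X$. On each half-line $t\le T$, this follows from Proposition~\ref{prop:S}. At infinity, \eqref{eq:monotone} gives
\[
(\alpha_k-a)\int_T^\infty D_k\le H_{L_{p_k}}-H_k(T)+Ce^{-cT}.
\]
The right-hand side tends to zero as $k\to\infty$ and then $T\to\infty$. By Lemma~\ref{lem:H}(iii), $r^{\alpha_k}S_{p_k}$ is uniformly close to $L_{p_k}$ for $t\ge T$. This proves the claim. Consequently $z_k=z(p_k)$ for large $k$, and the analytic function $\mathcal G(p,z(p))$ vanishes identically.

\emph{Step 4.} Monotonicity. For real $p$ near $p_0$, the function $u_p=\bar u_p(1+z(p))$ is a positive solution of $u=If(u)$, uniformly comparable to $\min\{r^{-a},r^{-\alpha}\}$. Apply Lemma~\ref{lem:conv}(ii) to $r^\gamma u_p$ and then to its $t$-derivative, for $\gamma=a$ and $\gamma=\alpha$. This bounds the first two $t$-derivatives of $\log u_p$ uniformly. By interpolation, $\partial_t\log u_p\to\partial_t\log S$ uniformly as $p\to p_0$.

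The function $\partial_t\log S$ is negative by the layer-cake formula, and by interpolation it has the limits $-a$ and $-\alpha_0$. Hence $u_p$ is decreasing for $p$ near $p_0$. Uniqueness gives $u_p=S_p$, and so $p\in\mathcal T$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Infinite index and infinite multiplicity}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Part (i) is contained in Propositions~\ref{prop:ends}, \ref{prop:shoot} and~\ref{prop:S}.

Take $R=\infty$, and write $u_\tau=u_{\tau,\infty}$ and $u_\infty=S_{p,q}$. The function $\kappa(\tau)\le0$ is continuous on $(0,\infty]$, and its zeros are the ground states. We claim that
\begin{equation}\label{eq:claim}
\kappa<0\text{ on }[\tau_1,\tau_0)\ \text{ and }\ \kappa(\tau_0)=0\quad\Longrightarrow\quad\ind f'(u_{\tau_0})<\infty
\end{equation}
whenever $0<\tau_1<\tau_0\le\infty$.

For $\tau'$ near $\tau_0$ we have $\kappa(\tau')>\kappa(\tau_1)$. By \eqref{eq:chord}, $\theta(\tau_1,\tau')$ then stays in one component of $\{\cos\theta>0\}$. For large $k$, let $\tau'_k$ be the first point after $\tau_1$ where $\kappa=-1/k$. Then $\tau_k'\to\tau_0$, and $\kappa(\tau)<\kappa(\tau_k')$ for $\tau_1\le\tau<\tau_k'$. Hence $\theta(\tau,\tau'_k)$ remains in the same component as $\tau\uparrow\tau_k'$. By Proposition~\ref{prop:angle}, $\ind f'(u_{\tau_k'})$ is bounded. Lower semicontinuity proves \eqref{eq:claim}.

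By \eqref{eq:infinite}, a slow ground state has infinite index if $p>p_\circ$, and a singular one has infinite index if $q\ell(\beta)>\ell(a)$. If $u_\infty$ is a ground state of infinite index, \eqref{eq:claim} shows that $\kappa$ has arbitrarily large finite zeros. This proves (iii). It also proves (ii) when no regular ground state is slow.

If some regular ground state is slow, Proposition~\ref{prop:ends}(i) shows that there is one with least central value $\tau_0>0$. By \eqref{eq:claim}, zeros of $\kappa$ accumulate at $\tau_0$ from below. All of them give fast ground states.
\end{proof}

\subsection{Ground states of large mass}
From now on $p$ is fixed and $\eps=q-p^*>0$ is small. We use the following consequence of \cite[Theorem~1.1 and Corollary~1.3(v)]{ADQ}.

\begin{theorem}[Alarc\'on--Del Pezzo--Quaas]\label{thm:ADQ}
There is $c_p>0$, depending only on $N,s,p$, with the following property. For each $n\ge1$ and all sufficiently small $\eps$, the equation $u=If(u)$ has a bounded positive radial solution with $u=O(r^{-2a})$, whose mass satisfies $M^b=c_pn\eps(1+o(1))$ as $\eps\downarrow0$.
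\end{theorem}

These solutions are nonincreasing, by the method of moving planes in integral form \cite{CLO}. Indeed, let $u^\lambda$ be the reflection of $u$ in $\{x_1=\lambda\}$, and put $w=(u-u^\lambda)_+\one_{\{x_1>\lambda\}}$. Then $w\le I(f'(u)w)$ and $f'(u)\in L^{N/2s}$. The Hardy--Littlewood--Sobolev inequality gives $w=0$ whenever $f'(u)$ has small norm on $\{w>0\}$, and in particular for large $\lambda$. If $w=0$ for some $\lambda>0$, then $u<u^\lambda$ in the half-space, since $u$ cannot be symmetric about that plane. The smallness therefore holds for nearby $\lambda$, and $w=0$ for all $\lambda>0$. Thus these solutions are fast regular ground states.

\begin{proposition}[Mass and index]\label{prop:index}
There are $c,C>0$, independent of small $\eps>0$, such that every ground state $u$ with $M^b\ge\eps$ satisfies
\[
\ind V[u,S_{p,q}]\ge c\,\frac{\min\{1,M^b\}}\eps-C.
\]
\end{proposition}

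\begin{proof}
\emph{Step 1.} We show that $\int u^{p+1}\ge c\min\{1,M^b\}$. Suppose first that $M\le1$, and put $\rho=M^{1/a}$. Since $u\le CMr^{-2a}$ and $M^{-\eps}\le C$, for $k\ge1$ we have
\[
\int_{r>k\rho}f(u)\le Ck^{N-2ap}(M^{1+b}+M^{1-\eps})\le Ck^{N-2ap}M.
\]
For a fixed large $k$, half of the mass lies in $B_{k\rho}$. Hence $u\ge c\rho^{-a}$ in $B_\rho$, which gives the bound.

Suppose next that $M_k\ge1$ and $\int u_k^{p+1}\to0$ along a sequence. Then $u_k\to0$, and the masses are bounded by Proposition~\ref{prop:ends}(i). They tend to zero by Lemma~\ref{lem:compact}(iii), a contradiction.

In view of \eqref{eq:Poh}, it remains to prove that $\ind V\ge c\int u^{q+1}-C$ for $V=V[u,S_{p,q}]$.

\emph{Step 2.} One test function. We have $f(u)/u=\int_0^1f'(\lambda u)\,d\lambda$ and $r^\beta u\le C$. Also, $r^\beta S_{p,q}\ge\delta$ for $r\le r_0$, by Proposition~\ref{prop:ends}(iii). Therefore
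\[
V\ge f(u)/u+cr^{-2s}\qquad(r\le r_0).
\]
Take $\gamma=a$, so that $v=G_a*h$ and $h\le C\min\{e^{(a-\beta)t},e^{(a-\alpha)t}\}$. For $r\le r_0$, we have $c\le W\le C$ and $W\ge(1+3\eta)h/v$, with a uniform $\eta>0$. Put $h_0=h\one_{\{r\le r_0\}}$ and $\psi=W^{-1/2}h_0$. Then $\|\psi\|_\infty\le C$, and
\begin{gather*}
\langle\psi,\mathcal B_V\psi\rangle=\int h_0\,(G_a*h_0)\ge\int h_0v-C\ge(1+3\eta)\|\psi\|_2^2-C,\\
\int_{\R^N}u^{q+1}\le C\int hv\le C\|h\|_2^2\le C\|\psi\|_2^2+C.
\end{gather*}
We may assume that $\|\psi\|_2$ is large, so that $\langle\psi,\mathcal B_V\psi\rangle\ge(1+2\eta)\|\psi\|_2^2$.

\emph{Step 3.} Many test functions. We use Harriman's construction \cite{H}. The functions
\[
e_k=\frac\psi{\|\psi\|_2}e^{2\pi ik\Psi},\qquad\Psi(t)=\|\psi\|_2^{-2}\int_{-\infty}^t\psi^2,\qquad k\ge1,
\]
are orthonormal. Since $\cos x\ge1-x^2/2$ and $\int t^2G_a<\infty$,
\[
\langle e_k,\mathcal B_Ve_k\rangle\ge1+2\eta-Ck^2\|\psi\|_2^{-4}\ge1+\eta\qquad(k\le c\|\psi\|_2^2).
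\]
On the other hand, $\mathcal B_V\le1+C\Pi$, where $\Pi$ is the spectral projection for $(1,\infty)$. Summing over these $k$ gives $\ind V=\operatorname{tr}\Pi\ge c\|\psi\|_2^2$.
\end{proof}

\subsection{The winding argument}

\begin{proposition}\label{prop:event}
Let $q_0>p^*$. Suppose that either $p\notin\mathcal T$, or no singular ground state exists for $q\in(p^*,q_0]$. Then a slow regular ground state exists for some $q\in(p^*,q_0]$.
\end{proposition}

\begin{proof}
Suppose that none exists. We are free to decrease $q_0$.

\emph{Step 1.} A cut in the plane. We choose $\Lambda_0>0$ and a closed ray $\mathcal R$ from $(0,\Lambda_0)$ such that, with $\mathcal C_\Lambda=\mathcal R\cup(\{0\}\times[\Lambda_0,\Lambda])$,
\begin{equation}\label{eq:cut}
(\kappa,M)(S_{p,q})\notin\mathcal C_\infty\qquad(p^*<q\le q_0).
\end{equation}
Here $\mathcal C_\infty$ includes the point $(0,\infty)$.

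If there are no singular ground states, then $\kappa(S_{p,q})<0$, and we take $\Lambda_0=1$ and $\mathcal R=\{0\}\times(-\infty,1]$. If $p\notin\mathcal T$, then $S_{p,p^*}$ has finite mass $M_*$, and we take $\Lambda_0=M_*+1$ and $\mathcal R=(-\infty,0]\times\{\Lambda_0\}$. Suppose that \eqref{eq:cut} fails along a sequence $q\downarrow p^*$. If the masses are bounded, they tend to $M_*$ by Lemma~\ref{lem:compact}(iii), which is impossible. If they tend to infinity, these profiles are ground states, and $S_{p,p^*}$ is slow by Proposition~\ref{prop:ends}(i). This is also impossible. Thus \eqref{eq:cut} holds after decreasing $q_0$.

Put $P_\Lambda=(0,\Lambda)$. On $\R^2\setminus\mathcal C_\Lambda$, let $\Arg_\Lambda$ be the continuous branch of $\arg(Z-P_\Lambda)$ that is the principal one for $\kappa>0$. It satisfies $|\Arg_\Lambda|\le2\pi$.

\emph{Step 2.} The winding is bounded. Let $\mathcal Q=[q_1,q_0]$ with $p^*<q_1\le q_0$. By assumption and \eqref{eq:cut}, no ground state with $q\in\mathcal Q$ is slow. By Proposition~\ref{prop:ends}(i), all their masses are smaller than some $\Lambda_{\mathcal Q}\ge\Lambda_0$. We arrange that $\Lambda_{\mathcal Q}\ge\Lambda_{\{q_0\}}$.

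For each $\Lambda'\ge\Lambda_{\mathcal Q}$ there is $T$ such that, for $q\in\mathcal Q$ and $T\le R<\infty$,
\[
Z_R(\tau)\notin\{0\}\times[\Lambda_{\mathcal Q},\Lambda']\quad(\tau\ge0),\qquad Z_R(\tau)\notin\mathcal C_{\Lambda'}\quad(\tau\ge T).
\]
Indeed, if the first assertion failed, Lemma~\ref{lem:compact} would give a ground state of mass at least $\Lambda_{\mathcal Q}$. If the second failed, that lemma and Proposition~\ref{prop:S} would contradict \eqref{eq:cut}.

Let $\Delta$ be the increment of $\arg(Z_R-P_\Lambda)$ over $[0,A]$. The number
\[
d=\Delta-\frac\pi2-\Arg_\Lambda Z_R(A)\in2\pi\mathbb Z
\]
is continuous in $(q,\Lambda,A,R)\in\mathcal Q\times[\Lambda_{\mathcal Q},\Lambda']\times[T,\infty)^2$, hence constant. Evaluating it at $\Lambda=\Lambda_{\mathcal Q}$ shows that it does not depend on $\Lambda'$. Evaluating it at $q=q_0$ shows that it equals the constant for $\mathcal Q=\{q_0\}$. We conclude that there is $C_0$, independent of $q\in(p^*,q_0]$, such that
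\begin{equation}\label{eq:bounded}
|\Delta|\le C_0\qquad\text{for }\Lambda\ge\Lambda(q)\text{ and }A,R\ge T(q,\Lambda).
\end{equation}

\emph{Step 3.} The contradiction. Fix a large $n$. By Theorem~\ref{thm:ADQ}, we can choose $q=p^*+\eps\le q_0$, with $\eps<1/n$, and a fast regular ground state with central value $\tau_n$ and mass $M_n$ such that $M_n^b\ge c_pn\eps/2\ge\eps$. Fix $\Lambda>\max\{\Lambda(q),M_n\}$, and take $A=R$ large.

Write $Z_R(\tau_n)=(\kappa_R,M_R)$. Follow the path from $P_\Lambda$ down to $(0,M_R)$ and then horizontally to $(\kappa_R,M_R)$. Let $Z_R(\sigma_R)$ be its first point on $Z_R([0,R])$. By \eqref{eq:bounded} and Lemma~\ref{lem:winding},
\[
\ind V[u_{\sigma_R,R},u_{R,R}]\le C_0/\pi+8.
\]
Now let $R\to\infty$. The profiles $u_{\sigma_R,R}$ have mass in $[M_R,\Lambda]$, and their constants $\kappa$ lie between $0$ and $\kappa_R$. By Lemmas~\ref{lem:tight} and~\ref{lem:compact}, a subsequence converges to a ground state $\hat u$ of mass at least $M_n$. Also, $u_{R,R}\to S_{p,q}$. Lower semicontinuity of the index and Proposition~\ref{prop:index} give
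\[
c\,n-C\le\ind V[\hat u,S_{p,q}]\le C_0/\pi+8.
\]
The constants do not depend on $n$, so this is false for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) follows from Propositions~\ref{prop:T} and~\ref{prop:event}, since $q_0>p^*$ is arbitrary.

For (ii), let $p>p_\circ$. Since $\beta\to a$ as $q\downarrow p^*$, we have $q\ell(\beta)>\ell(a)$ on $(p^*,q_0]$ for every $q_0$ close to $p^*$. By Proposition~\ref{prop:event}, some $q$ in this interval has a slow regular ground state or a singular ground state. In both cases, Theorem~\ref{thm:structure} gives infinitely many regular ground states. Either all of them are fast, or one is slow and Theorem~\ref{thm:structure}(ii) gives infinitely many fast ones. Letting $q_0\downarrow p^*$ produces the sequence $q_k$.
\end{proof}

\appendix
\section{Two convolution estimates}

\begin{lemma}\label{lem:conv}
\leavevmode
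\begin{enumerate}
\item Let $z\ge0$ be bounded, and suppose that $z\le k*z+Ce^{\lambda t}$, where $\lambda\in\R$, $k\ge0$ and $\int k\,(1+e^{-\lambda t})\le\frac12$. Then $z\le2Ce^{\lambda t}$.
\item Let $z=k*n$, with $k\in L^1(\R)$ and $n$ bounded. Write $\delta_\sigma z=z(\cdot+\sigma)-z$. If
\[
\|\delta_\sigma n\|_\infty\le C_1\bigl(\|\delta_\sigma z\|_\infty+|\sigma|\bigr)\qquad(|\sigma|\le1),
\]
then $z$ and $n$ are Lipschitz. The Lipschitz constants depend only on $C_1$, $\|n\|_\infty$ and a compact subset of $L^1$ containing $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) After $j$ iterations, $z\le2^{-j}\|z\|_\infty+2Ce^{\lambda t}$.

(ii) Write $k=k_1+k_2$, with $k_2\in C_c^\infty(\R)$ and $C_1\|k_1\|_{L^1}\le\frac12$. Then
\[
\|\delta_\sigma z\|_\infty\le\tfrac12\bigl(\|\delta_\sigma z\|_\infty+|\sigma|\bigr)+|\sigma|\,\|k_2'\|_{L^1}\|n\|_\infty.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

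\bibitem{ADQ} S. Alarc\'on, L. M. Del Pezzo and A. Quaas, \emph{Positive fractional bubble towers for an equation with mixed Sobolev growth}, arXiv:2611.35762.

\bibitem{Ao} W. Ao, H. Chan, A. DelaTorre, M. A. Fontelos, M. d. M. Gonz\'alez and J. Wei, \emph{ODE-methods in non-local equations}, arXiv:1910.14512.

\bibitem{BFP} R. Bam\'on, I. Flores and M. del Pino, \emph{Ground states of semilinear elliptic equations: a geometric approach}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{17} (2000), 551--581.

\bibitem{CS} X. Cabr\'e and Y. Sire, \emph{Nonlinear equations for fractional Laplacians, I: Regularity, maximum principles, and Hamiltonian estimates}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{31} (2014), 23--53.

\bibitem{C} J. Campos, \emph{``Bubble-tower'' phenomena in a semilinear elliptic equation with mixed Sobolev growth}, Nonlinear Anal. \textbf{68} (2008), 1382--1397.

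\bibitem{CGHMV} H. Chan, M. d. M. Gonz\'alez, Y. Huang, E. Mainini and B. Volzone, \emph{Uniqueness of entire ground states for the fractional plasma problem}, arXiv:2003.01093.

\bibitem{CLO} W. Chen, C. Li and B. Ou, \emph{Classification of solutions for an integral equation}, Comm. Pure Appl. Math. \textbf{59} (2006), 330--343.

\bibitem{DG} J. D\'avila and I. Guerra, \emph{Slowly decaying radial solutions of an elliptic equation with subcritical and supercritical exponents}, J. Anal. Math. \textbf{129} (2016), 367--391.

\bibitem{F} I. Flores, \emph{A resonance phenomenon for ground states of an elliptic equation of Emden--Fowler type}, J. Differential Equations \textbf{198} (2004), 1--15.

\bibitem{FLS} R. L. Frank, E. Lenzmann and L. Silvestre, \emph{Uniqueness of radial solutions for the fractional Laplacian}, Comm. Pure Appl. Math. \textbf{69} (2016), 1671--1726.

\bibitem{H} J. E. Harriman, \emph{Orthonormal orbitals for the representation of an arbitrary density}, Phys. Rev. A \textbf{24} (1981), 680--682.

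\bibitem{JLX} T. Jin, Y. Liao and J. Xiong, \emph{Classification and asymptotics for the boundary Yamabe equation with an isolated singularity}, arXiv:2611.07636.

\bibitem{LL} F. P. Lanz and E. Lenzmann, \emph{Existence and uniqueness for the fractional Gelfand equation in $\R$}, arXiv:2506.07577.

\bibitem{LN} C.-S. Lin and W.-M. Ni, \emph{A counterexample to the nodal domain conjecture and a related semilinear equation}, Proc. Amer. Math. Soc. \textbf{102} (1988), 271--277.

\end{thebibliography}

\end{document}
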